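\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newenvironment{proof}{\vspace{8pt}
\noindent{\em Proof}: }{{\hfill {\large $\Box$}} \vspace{8pt}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Tight Lower Bounds on Decoding Polynomials\\ for Matching Vector Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The query complexity of a matching vector code is governed by the number of monomials in a {\em decoding polynomial}. For a modulus with $k$ distinct prime factors, $2^k$ monomials always suffice, and in positive characteristic fewer are sometimes enough. The best general lower bound has been $k+1$, even over the complex numbers. In this paper, we show that exactly $2^k$ monomials are needed over every field of characteristic zero. This settles the complex case of a problem of Ghasemi and Kopparty on the Fourier sparsity of delta functions. We also show that $2^k$ monomials are needed in characteristic $p$, unless the field is small or the relevant roots of unity have small degrees. In particular, for every fixed $p$, almost all moduli require $2^k$ monomials. This last statement is unconditional for $k=2$ and uses the generalized Riemann hypothesis for $k\geq 3$.
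\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{M}{\sc atching Vector Codes.}
A {\em locally decodable code} (LDC) lets a randomized decoder recover any chosen message symbol from a few coordinates of a corrupted codeword. Constant-query LDCs of subexponential length were found by Yekhanin \cite{Yek08}, under a conjecture on Mersenne primes, and by Efremenko \cite{Efr12}, unconditionally. They are called {\em matching vector codes} \cite{DGY11} and have two ingredients. The first is a large family of vectors over $\mathbb{Z}_m$ with restricted inner products, supplied by Grolmusz \cite{Gro00}. The second, which is our subject, is a sparse polynomial that vanishes at prescribed roots of unity.

{\sc Decoding Polynomials.}
Let $m=m_1\cdots m_k$, where $m_1,\ldots,m_k\geq 2$ are pairwise coprime. The {\em canonical set} $S_m$ consists of the $2^k-1$ nonzero elements of $\mathbb{Z}_m$ that are congruent to $0$ or $1$ modulo every $m_i$.

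\begin{definition}
{\em (Decoding Polynomial)}
Let $\mathbb{F}$ be a field with a primitive $m$th root of unity $\gamma$, and let $S\subseteq\mathbb{Z}_m\setminus\{0\}$. A polynomial $P\in\mathbb{F}[Z]$ is {\em $S$-decoding} if
\begin{enumerate}
\item $P(1)=1$; and
\item $P(\gamma^s)=0$ for every $s\in S$.
\end{enumerate}
\end{definition}

Suppose that the $m_i$ are primes. Efremenko \cite{Efr12} showed that an $S_m$-decoding polynomial with $t$ monomials gives a $t$-query LDC of length
\[
\exp\exp\big(O((\log n)^{1/k}(\log\log n)^{1-1/k})\big)
\]
for messages of length $n$. The same polynomials determine the number of servers in the private information retrieval schemes of Ghasemi, Kopparty and Sudan \cite{GKS25}, which build on \cite{DG16}. It is therefore natural to ask how small $t$ can be.

{\sc Delta Functions.}
Ghasemi and Kopparty \cite{GK26} put this question in Fourier-analytic terms. Let $m_1,\ldots,m_k\geq 2$ now be arbitrary, and let $G=\mathbb{Z}_{m_1}\times\cdots\times\mathbb{Z}_{m_k}$. Let $\zeta_i\in\mathbb{F}$ be a primitive $m_i$th root of unity for every $i\in[k]$. For ${\bf a}\in G$ and ${\bf x}\in\mathbb{Z}^k$, put
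\[
\chi_{\bf x}({\bf a})=\prod_{i=1}^k\zeta_i^{a_ix_i}.
\]

\begin{definition}
\label{def:delta}
{\em (Delta Function)}
A function $f({\bf x})=\sum_{{\bf a}\in G}c_{\bf a}\chi_{\bf x}({\bf a})$, with $c_{\bf a}\in\mathbb{F}$, is a {\em delta function} if $f({\bf 0})=1$ and $f({\bf x})=0$ for every nonzero ${\bf x}\in\{0,1\}^k$. Its {\em Fourier sparsity} is the number of nonzero $c_{\bf a}$.
\end{definition}

The least Fourier sparsity of a delta function depends on $\mathbb{F}$ only through its characteristic $p\geq0$ (see Section \ref{sec:supports}). We denote it by $t_p(m_1,\ldots,m_k)$, or simply $t_p$.

When the $m_i$ are pairwise coprime, let $e_i\in\mathbb{Z}_m$ be $1$ modulo $m_i$ and $0$ modulo the other $m_j$, and take $\zeta_i=\gamma^{e_i}$. Then ${\bf x}\mapsto P(\gamma^{x_1e_1+\cdots+x_ke_k})$ is a delta function exactly when $P$ is $S_m$-decoding. Hence $t_p$ is also the least number of monomials in an $S_m$-decoding polynomial.

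{\sc Bounds.}
It is easy to see that $t_p\leq 2^k$. For prime moduli, the known improvements are all in positive characteristic.
\begin{enumerate}
\item Efremenko \cite{Efr12} found that $t_2(7,73)=3$. Itoh and Suzuki \cite{IS10} showed how to compose such examples.
\item Chee {\it et al.}~\cite{CFLWZ13} showed that $t_2(\ell_1,\ell_2)=3$ whenever $\ell_1\ell_2$ is a Mersenne number and $\ell_1,\ell_2$ are primes.
\item Gupte and Ragavan \cite{GR26} obtained $t_p=k+1$ for special choices of $p$ and of the primes. Their result is unconditional for small $k$ and rests on a number-theoretic conjecture in general.
\end{enumerate}

In the other direction, Ghasemi and Kopparty \cite{GK26} proved that
\[
t_p\geq\max\Big\{k+1,\ \prod_{i=1}^k\frac{m_i}{m_i-1}\Big\}
\]
in every characteristic. For distinct primes, the first term is the larger one. They also showed that $2^k$ characters are needed if $f$ must vanish on all of $\{-1,0,1\}^k\setminus\{{\bf 0}\}$. Over $\mathbb{C}$, they proved that $t_0=4$ for two coprime moduli, and they left open whether $t_0=2^k$ for $k$ pairwise coprime moduli.

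{\sc Our Results.}
We answer this question and determine all the moduli for which the bound $2^k$ is tight in characteristic zero.
\begin{enumerate}
\item We have that $t_0=2^k$ if and only if $\gcd(m_i,m_j)\leq2$ for all $i\neq j$ (Theorem \ref{thm:zero}).
\item For such moduli, $t_p=2^k$ for all but finitely many $p$, with an explicit bound on the exceptions (Theorem \ref{thm:large}).
\item For prime moduli and any $p$, we have that $t_p=2^k$ whenever the roots of unity generate a tower of fields with large degrees (Theorem \ref{thm:tower}).
\end{enumerate}
The last result shows that the savings in \cite{Efr12,CFLWZ13,GR26} are exceptional. For example, for every $p$, almost no product of two primes has a decoding polynomial with three monomials (Theorem \ref{thm:typical}). These are bounds on decoding polynomials, and they make no claim about arbitrary LDCs.

{\sc Our Techniques.}
A delta function is constrained only on $\{0,1\}^k$, which is one of the $2^k$ orthants of $\{-1,0,1\}^k$. This is why the bound of \cite{GK26} for $\{-1,0,1\}^k$ does not apply to it. We show that, although the function itself says nothing about the other orthants, its {\em Fourier support} does.

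For coprime moduli, the Chinese remainder theorem gives
\[
\mathbb{Q}(\gamma)\cong\mathbb{Q}(\zeta_1)\otimes\cdots\otimes\mathbb{Q}(\zeta_k),
\]
so complex conjugation can be applied to each tensor factor separately. This changes the coefficients of a delta function but not its support. The same support therefore carries a delta function for each orthant. One function for each orthant is enough to make the $2^k$ characters linearly independent on the support (Lemma \ref{lem:orthant}).

In characteristic $p$ the Galois group is cyclic, so most of these conjugations do not exist. We use simultaneous approximation to write the relevant minors as polynomials of low degree in the roots of unity. A degree reduction of this kind was used by Kedlaya and Yekhanin \cite{KY09} to study vanishing sums in characteristic two. When the field degrees are large, the roots of unity then behave like indeterminates, and indeterminates can be inverted one at a time.

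{\sc Organization.}
Section \ref{sec:supports} describes the supports of delta functions by the ranks of certain matrices. Section \ref{sec:main} proves the lower bounds, first in characteristic zero and then in positive characteristic. Section \ref{sec:con} lists what remains open.

\section{Supports and Associated Matrices}
\label{sec:supports}

For ${\bf s}\in\{1,-1\}^k$ and ${\bf x}\in\mathbb{Z}^k$, write ${\bf s}{\bf x}=(s_1x_1,\ldots,s_kx_k)$. For $T\subseteq G$, let $M_{\bf s}(T)$ be the matrix with rows labeled by ${\bf a}\in T$, columns labeled by ${\bf x}\in\{0,1\}^k$, and entries $\chi_{{\bf s}{\bf x}}({\bf a})$. Let $M'_{\bf s}(T)$ be obtained by deleting the column ${\bf x}={\bf 0}$. We write ${\bf 1}$ for the all-one vector.

\begin{definition}
{\em (Admissible Set)}
A set $T\subseteq G$ is {\em ${\bf s}$-admissible} if there are $c_{\bf a}\in\mathbb{F}$ such that, for all ${\bf x}\in\{0,1\}^k$,
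\begin{equation}
\label{eq:adm}
\sum_{{\bf a}\in T}c_{\bf a}\chi_{{\bf s}{\bf x}}({\bf a})=
\begin{cases}1,&{\bf x}={\bf 0},\\ 0,&{\bf x}\neq{\bf 0}.\end{cases}
\end{equation}
\end{definition}

Thus $t_p$ is the least size of a ${\bf 1}$-admissible set.

\begin{lemma}
\label{lem:rank}
A set $T$ is ${\bf s}$-admissible if and only if $\rank M_{\bf s}(T)>\rank M'_{\bf s}(T)$. Every translate of an ${\bf s}$-admissible set is ${\bf s}$-admissible.
\end{lemma}

\begin{proof}
Up to scaling, (\ref{eq:adm}) asks for a row vector that annihilates $M'_{\bf s}(T)$ but not the deleted column. Such a vector exists exactly when that column is outside the column space of $M'_{\bf s}(T)$. Translating $T$ by ${\bf b}$ multiplies the column ${\bf x}$ by the nonzero scalar $\chi_{{\bf s}{\bf x}}({\bf b})$, which changes neither rank.
\end{proof}

Ranks do not change under field extension, and another choice of the $\zeta_i$ only relabels $G$. Hence $t_p$ depends only on $p$ and the moduli, as claimed in Section \ref{sec:intro}. We next recall the standard constructions (see \cite{GK26}).

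\begin{lemma}
\label{lem:upper}
Suppose that $r\geq1$ of the moduli have a common divisor $d>r$. Then $t_p\leq 2^{k-r}(r+1)$. In particular, $t_p\leq2^k$ for all moduli.
\end{lemma}

\begin{proof}
Suppose that $d$ divides $m_1,\ldots,m_r$, and let $\omega$ be a primitive $d$th root of unity. Then
\[
f({\bf x})=\prod_{j=1}^r\frac{\omega^{x_1+\cdots+x_r}-\omega^j}{1-\omega^j}\cdot
\prod_{i=r+1}^k\frac{\zeta_i^{x_i}-\zeta_i}{1-\zeta_i}
\]
is a delta function. The first product is a polynomial of degree $r$ in one character, so it involves at most $r+1$ characters. The second involves $2^{k-r}$. For the last claim, take $r=1$ and $d=m_1$.
\end{proof}

For $0\leq g\leq k$, let $E_g$ be the set of ${\bf s}\in\{1,-1\}^k$ with $s_i=1$ for all $i>g$, and let
\[
X_g=\{{\bf x}\in\{0,1\}^k: x_{g+1}\geq x_{g+2}\geq\cdots\geq x_k\}.
\]
Then $|X_g|=2^g(k-g+1)$. All our lower bounds come from the following lemma.

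\begin{lemma}
\label{lem:orthant}
{\em (Orthant Lemma)}
Suppose that $T$ is ${\bf s}$-admissible for every ${\bf s}\in E_g$. Then the functions $\chi_{\bf x}$, ${\bf x}\in X_g$, are linearly independent on $T$. In particular, $|T|\geq2^g(k-g+1)$.
\end{lemma}

\begin{proof}
Suppose that
\begin{equation}
\label{eq:relation}
\sum_{{\bf x}\in Y}\lambda_{\bf x}\chi_{\bf x}({\bf a})=0\quad\text{for all }{\bf a}\in T,
\end{equation}
where $Y\subseteq X_g$ is nonempty and every $\lambda_{\bf x}$ is nonzero. Choose ${\bf y}\in Y$ with $y_{g+1}+\cdots+y_k$ as small as possible. The last $k-g$ coordinates of the vectors in $X_g$ form a chain, so $x_i\geq y_i$ for all ${\bf x}\in Y$ and $i>g$.

Define ${\bf s}\in E_g$ by $s_i=(-1)^{y_i}$ for $i\leq g$. Then $x_i-y_i\in\{0,s_i\}$ for all ${\bf x}\in Y$ and $i\in[k]$. In other words, ${\bf x}-{\bf y}\in{\bf s}\{0,1\}^k$.

Let $(c_{\bf a})$ satisfy (\ref{eq:adm}) for this ${\bf s}$. Multiplying (\ref{eq:relation}) by $c_{\bf a}\chi_{-{\bf y}}({\bf a})$ and summing over $T$, we get
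\[
0=\sum_{{\bf x}\in Y}\lambda_{\bf x}\sum_{{\bf a}\in T}c_{\bf a}\chi_{{\bf x}-{\bf y}}({\bf a})=\lambda_{\bf y},
\]
which is a contradiction.
\end{proof}

The case $g=0$ is the bound $t_p\geq k+1$ of \cite{GK26}. Both $g=k-1$ and $g=k$ give $2^k$.

\section{Main Result}
\label{sec:main}

By Lemma \ref{lem:orthant}, it remains to show that a ${\bf 1}$-admissible set is ${\bf s}$-admissible for many ${\bf s}$. By Lemma \ref{lem:rank}, it suffices to show that passing from ${\bf 1}$ to ${\bf s}$ preserves ranks. Throughout this section, $L=\lcm(m_1,\ldots,m_k)$.

\subsection{Characteristic Zero}

We call an index $i$ {\em isolated} if $\gcd(m_i,m_j)\leq2$ for every $j\neq i$.

\begin{lemma}
\label{lem:galois}
Let $p=0$, and suppose that the indices $1,\ldots,g$ are isolated. Then every ${\bf 1}$-admissible set is ${\bf s}$-admissible for all ${\bf s}\in E_g$.
\end{lemma}

\begin{proof}
Fix ${\bf s}\in E_g$. For $i\neq j$, we have that $s_i\equiv s_j\pmod{\gcd(m_i,m_j)}$. Indeed, either $i,j>g$ and $s_i=s_j$, or the greatest common divisor is at most $2$. By the Chinese remainder theorem for arbitrary moduli, there is an integer $u$ with
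\[
u\equiv s_i\pmod{m_i}\quad\text{for every }i\in[k].
\]
This integer is coprime to $L$. The field $\mathbb{Q}(\zeta_1,\ldots,\zeta_k)$ is the $L$th cyclotomic field, so it has an automorphism $\sigma$ that raises every $L$th root of unity to the power $u$. Then $\sigma(\zeta_i)=\zeta_i^{s_i}$ for every $i$.

Applied entrywise, $\sigma$ takes $M_{\bf 1}(T)$ to $M_{\bf s}(T)$ and $M'_{\bf 1}(T)$ to $M'_{\bf s}(T)$. Field automorphisms preserve ranks, so Lemma \ref{lem:rank} gives the claim.
\end{proof}

\begin{theorem}
\label{thm:zero}
If $g$ indices are isolated, then
\[
t_0(m_1,\ldots,m_k)\geq2^g(k-g+1).
\]
Moreover, $t_0=2^k$ if and only if $\gcd(m_i,m_j)\leq2$ for all $i\neq j$. In that case, a set $T$ is ${\bf 1}$-admissible if and only if $M_{\bf 1}(T)$ has rank $2^k$.
\end{theorem}

\begin{proof}
After reordering the moduli, the inequality follows from Lemmas \ref{lem:galois} and \ref{lem:orthant}. If every index is isolated, it reads $t_0\geq2^k$, and Lemma \ref{lem:upper} gives equality. If two moduli have a common divisor $d\geq3$, then Lemma \ref{lem:upper} with $r=2$ gives $t_0\leq3\cdot2^{k-2}<2^k$.

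Finally, suppose that every index is isolated. If $T$ is ${\bf 1}$-admissible, then the columns of $M_{\bf 1}(T)$ are independent by Lemmas \ref{lem:galois} and \ref{lem:orthant}. The converse follows from Lemma \ref{lem:rank}.
\end{proof}

Nothing is gained by replacing the residue $1$ in the canonical set with other nonzero residues.

\begin{corollary}
Let $m=m_1\cdots m_k$ with the $m_i$ pairwise coprime, and let $b_i\in\mathbb{Z}_{m_i}\setminus\{0\}$. Suppose that $S$ contains every nonzero element of $\mathbb{Z}_m$ that is $0$ or $b_i$ modulo each $m_i$. Then every $S$-decoding polynomial in characteristic zero has at least $2^k$ monomials.
\end{corollary}

\begin{proof}
Let $P$ be such a polynomial. The elements $\gamma^{b_ie_i}$ have pairwise coprime orders $m_i'\geq2$. The function ${\bf x}\mapsto P\big(\prod_i\gamma^{b_ie_ix_i}\big)$ is a delta function for the moduli $m_1',\ldots,m_k'$, and its Fourier sparsity is at most the number of monomials of $P$. Now apply Theorem \ref{thm:zero}.
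\end{proof}

\subsection{Fixed Moduli in Positive Characteristic}

For a prime $p\nmid L$, the field $\mathbb{F}_p(\zeta_1,\ldots,\zeta_k)$ has $q=p^{\ord_L(p)}$ elements, where $\ord_L(p)$ is the multiplicative order of $p$ modulo $L$. We show that fewer than $2^k$ characters can suffice only when this field is small. Let $\varphi$ be Euler's function.

\begin{theorem}
\label{thm:large}
Suppose that $\gcd(m_i,m_j)\leq2$ for all $i\neq j$. If $t_p<2^k$, then
\[
\log_2q\leq k\,2^{k-1}\varphi(L).
\]
In particular, $t_p=2^k$ for all but finitely many primes $p$.
\end{theorem}

\begin{proof}
Let $R$ be the ring of integers of the $L$th cyclotomic field, and let $\mathfrak{p}$ be a prime ideal of $R$ above $p$. Then $|R/\mathfrak{p}|=q$, and primitive $m_i$th roots of unity remain primitive modulo $\mathfrak{p}$.

Let $T$ be ${\bf 1}$-admissible over $R/\mathfrak{p}$, with $|T|<2^k$. Form $M=M_{\bf 1}(T)$ and $M'=M'_{\bf 1}(T)$ over $R$, and denote their reductions by $\overline M$ and $\overline{M'}$. By Theorem \ref{thm:zero}, $T$ is not ${\bf 1}$-admissible in characteristic zero. Lemma \ref{lem:rank} therefore gives
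\[
\rank\overline{M'}<\rank\overline M\leq\rank M=\rank M'.
\]
Hence some nonzero minor $\Delta$ of $M'$ lies in $\mathfrak{p}$, and $q$ divides the norm of $\Delta$. The order $n$ of this minor is less than $2^k$. Every conjugate of $\Delta$ is a determinant whose entries have absolute value $1$, so by Hadamard's inequality it has absolute value at most $n^{n/2}$. Thus
\[
q\leq n^{n\varphi(L)/2}\leq2^{k2^{k-1}\varphi(L)},
\]
as desired.
\end{proof}

\subsection{Fixed Characteristic}

From now on, $k\geq2$, the characteristic $p$ is positive, and the moduli are distinct primes $\ell_1,\ldots,\ell_k$ other than $p$. We write $d_i=\ord_{\ell_i}(p)$ and $\tau=2^k-2$. We need the following form of Dirichlet's approximation theorem.

\begin{lemma}
\label{lem:dirichlet}
Let $\ell$ be a prime, let $n\geq1$, and let $a_1,\ldots,a_n\in\mathbb{Z}_\ell$. There are $u\in\mathbb{Z}_\ell\setminus\{0\}$ and integers $w_j\equiv ua_j\pmod\ell$ such that
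\[
|w_1|+\cdots+|w_n|<2n\,\ell^{1-1/n}.
\]
\end{lemma}

\begin{proof}
Let $Q=\lfloor(\ell-1)^{1/n}\rfloor\geq1$. Then $(Q+1)^n\geq\ell$, so $Q\geq\ell^{1/n}/2$. Divide $[0,1)^n$ into $Q^n$ half-open cubes of side $1/Q$. Two of the points $(va_1/\ell,\ldots,va_n/\ell)\bmod1$, where $0\leq v\leq Q^n$, lie in the same cube. Let $u$ be the difference of their parameters, so that $1\leq u\leq Q^n<\ell$. Each $ua_j$ is then congruent to an integer of absolute value less than $\ell/Q\leq2\ell^{1-1/n}$.
\end{proof}

Fix $0\leq g\leq k$. We define a tower of finite fields by
\[
F_0=\mathbb{F}_p(\zeta_{g+1},\ldots,\zeta_k),\qquad F_i=F_{i-1}(\zeta_i)\quad(i\in[g]),
\]
and we put $h_i=[F_i:F_{i-1}]$.

\begin{theorem}
\label{thm:tower}
If $h_i\geq2\tau\,\ell_i^{1-1/\tau}$ for every $i\in[g]$, then
\[
t_p(\ell_1,\ldots,\ell_k)\geq2^g(k-g+1).
\]
In particular, if the hypothesis holds with $g=k-1$, then $t_p=2^k$.
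\end{theorem}

\begin{proof}
Let $T$ be a ${\bf 1}$-admissible set. Since $2^g(k-g+1)\leq2^k$, we may assume that $|T|<2^k$. We also have that $|T|\geq k+1$, so $n=|T|-1$ satisfies $2\leq n\leq\tau$. By Lemma \ref{lem:rank}, we may assume that ${\bf 0}\in T$.

For each $i\in[g]$, apply Lemma \ref{lem:dirichlet} to the $i$th coordinates of the $n$ nonzero elements of $T$. We obtain $u_i\not\equiv0\pmod{\ell_i}$ and integers $w_{{\bf a},i}\equiv u_ia_i\pmod{\ell_i}$, with $w_{{\bf 0},i}=0$, such that
\begin{equation}
\label{eq:width}
\sum_{{\bf a}\in T}|w_{{\bf a},i}|<2n\,\ell_i^{1-1/n}\leq2\tau\,\ell_i^{1-1/\tau}\leq h_i.
\end{equation}
Let $\xi_i$ be the $\ell_i$th root of unity with $\xi_i^{u_i}=\zeta_i$. Then $\xi_i^{w_{{\bf a},i}}=\zeta_i^{a_i}$ and $F_i=F_{i-1}(\xi_i)$. In particular, the monomials $\xi_1^{j_1}\cdots\xi_g^{j_g}$ with $0\leq j_i<h_i$ form a basis of $F_g$ over $F_0$.

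Let $Z_1,\ldots,Z_g$ be indeterminates. Consider the matrix $N(Z_1,\ldots,Z_g)$ whose $({\bf a},{\bf x})$-entry is
\[
\prod_{i\leq g}Z_i^{w_{{\bf a},i}x_i}\prod_{i>g}\zeta_i^{a_ix_i}\in F_0[Z_1^{\pm1},\ldots,Z_g^{\pm1}].
\]
For every ${\bf s}\in E_g$, we have that
\begin{equation}
\label{eq:specialize}
N(\xi_1^{s_1},\ldots,\xi_g^{s_g})=M_{\bf s}(T).
\end{equation}

Let $D$ be a minor of $N$ that is nonzero as a Laurent polynomial. In each term of its expansion, the exponent of $Z_i$ is the sum of the $w_{{\bf a},i}$ over some subset of $T$. By (\ref{eq:width}), all these exponents lie in an interval of length less than $h_i$. The same holds for the nonzero Laurent polynomial $D(Z_1^{s_1},\ldots,Z_g^{s_g})$. After multiplication by a monomial, the latter becomes a nonzero polynomial over $F_0$ of degree less than $h_i$ in each $Z_i$. It cannot vanish at $(\xi_1,\ldots,\xi_g)$, because the monomials listed above form a basis.

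By (\ref{eq:specialize}), a minor of $M_{\bf s}(T)$ is therefore nonzero exactly when the corresponding minor of $N$ is nonzero. Hence the ranks of $M_{\bf s}(T)$ and $M'_{\bf s}(T)$ do not depend on ${\bf s}\in E_g$. By Lemma \ref{lem:rank}, $T$ is ${\bf s}$-admissible for every ${\bf s}\in E_g$, and Lemma \ref{lem:orthant} completes the proof.
\end{proof}

To apply Theorem \ref{thm:tower}, we use three known results on multiplicative orders.
\begin{itemize}
\item[(A)] (Erd\H{o}s and Murty \cite{EM99}.) Fix $p$ and a function $\epsilon(\ell)\to0$. Then $\ord_\ell(p)\geq\ell^{1/2+\epsilon(\ell)}$ for all but $o(X/\log X)$ primes $\ell\leq X$.
\item[(B)] (Erd\H{o}s and Murty \cite{EM99}.) Assume the generalized Riemann hypothesis (GRH) for Dedekind zeta functions, and fix $p$. Then $\ord_\ell(p)\geq\ell/\log\ell$ for all but $o(X/\log X)$ primes $\ell\leq X$.
\item[(C)] (Heath-Brown \cite{HB86}.) With at most two exceptions, every prime $p$ is a primitive root modulo infinitely many primes.
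\end{itemize}
We say that {\em almost all} tuples of primes have a property if the proportion of tuples of distinct primes at most $X$ that have it tends to $1$ as $X\to\infty$.

\begin{theorem}
\label{thm:typical}
The following statements hold.
\begin{enumerate}
\item For every $p$, almost all pairs $(\ell_1,\ell_2)$ satisfy $t_p=4$.
\item Under GRH, for every $p$ and $k$, almost all tuples $(\ell_1,\ldots,\ell_k)$ satisfy $t_p=2^k$.
\item For every $k$, almost all tuples $(p,\ell_1,\ldots,\ell_k)$ satisfy $t_p=2^k$.
\item For all primes $p$ with at most two exceptions, and for every $k$, infinitely many tuples $(\ell_1,\ldots,\ell_k)$ satisfy $t_p=2^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We verify the hypothesis of Theorem \ref{thm:tower} with $g=k-1$. The degree $[F_{i-1}:\mathbb{F}_p]$ is the least common multiple of some of the $d_j$ with $j\neq i$. Therefore
\begin{equation}
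\label{eq:hi}
h_i=\frac{d_i}{\gcd(d_i,[F_{i-1}:\mathbb{F}_p])}\geq\frac{d_i}{\prod_{j\neq i}\gcd(\ell_i-1,\ell_j-1)}.
\end{equation}
The number of pairs of integers in $[1,X]$ whose greatest common divisor exceeds $(\log X)^3$ is at most
\[
\sum_{d>(\log X)^3}\frac{X^2}{d^2}=O\Big(\frac{X^2}{(\log X)^3}\Big).
\]
This is negligible compared with the number of pairs of primes at most $X$. By (\ref{eq:hi}), almost all tuples thus satisfy
\begin{equation}
\label{eq:typical}
\ell_i\geq\sqrt X\quad\text{and}\quad h_i\geq d_i/(\log X)^{3(k-1)}
\end{equation}
for every $i\in[k-1]$.

For the first statement, $\tau=2$ and we need $h_1\geq4\sqrt{\ell_1}$. This follows from (\ref{eq:typical}) and (A) with $\epsilon(\ell)=1/\log\log\ell$, since $\ell^{\epsilon(\ell)}$ grows faster than every power of $\log\ell$. The second statement follows in the same way from (\ref{eq:typical}) and (B).

For the third statement, put $\eta=1/(2\tau)$. By (\ref{eq:typical}), it suffices to show that $d_i\geq\ell_i^{1-\eta}$ for almost all tuples. Fix a prime $\ell\in[\sqrt X,X]$. At most $d$ residues modulo $\ell$ have order $d$, and $\ell-1$ has $\ell^{o(1)}$ divisors. Hence at most $\ell^{1-\eta+o(1)}$ residues have order less than $\ell^{1-\eta}$. Each residue class contains at most $2X/\ell$ integers in $[1,X]$. So at most $X^{1-\eta/2+o(1)}=o(X/\log X)$ choices of $p$ are excluded.

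For the last statement, let $p$ be as in (C) and choose $\ell_k\neq p$ arbitrarily. Then choose $\ell_1,\ldots,\ell_{k-1}$ in turn so that $p$ is a primitive root modulo each of them. Once $F_{i-1}$ is fixed, we have that $h_i\geq(\ell_i-1)/[F_{i-1}:\mathbb{F}_p]$. This is at least $2\tau\ell_i^{1-1/\tau}$ when $\ell_i$ is large enough.
\end{proof}

A single conjugation is sometimes available in characteristic $p$ even when the degrees are small. Let $v_2(d)$ be the exponent of $2$ in $d$.

\begin{theorem}
\label{thm:parity}
If $v_2(d_1)>v_2(d_j)$ for all $j\geq2$, then $t_p\geq2k$. In particular, $t_p(\ell_1,\ell_2)=3$ is possible only if $v_2(d_1)=v_2(d_2)$.
\end{theorem}

\begin{proof}
Let $r=\lcm(d_1,\ldots,d_k)/2$. Then $d_j\mid r$ for $j\geq2$, while $d_1\mid2r$ and $d_1\nmid r$. Hence $p^r\equiv-1\pmod{\ell_1}$ and $p^r\equiv1\pmod{\ell_j}$ for $j\geq2$. The automorphism $z\mapsto z^{p^r}$ thus inverts $\zeta_1$ and fixes the other $\zeta_j$. As in Lemma \ref{lem:galois}, every ${\bf 1}$-admissible set is ${\bf s}$-admissible for both ${\bf s}\in E_1$. Now apply Lemma \ref{lem:orthant} with $g=1$.
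\end{proof}

For $k=2$, Theorems \ref{thm:tower} and \ref{thm:parity} give simple necessary conditions for a decoding polynomial with three monomials. We must have $v_2(d_1)=v_2(d_2)$, and
\[
d_i<4\gcd(d_1,d_2)\sqrt{\ell_i}\qquad(i=1,2).
\]
Efremenko's example, where $p=2$, $(\ell_1,\ell_2)=(7,73)$ and $(d_1,d_2)=(3,9)$, satisfies them.

\section{Concluding Remarks}
\label{sec:con}

For pairwise coprime moduli, Theorem \ref{thm:zero} determines the sparsity of decoding polynomials in characteristic zero and describes all their supports. Together with the examples of \cite{Efr12,CFLWZ13,GR26}, it shows that any saving over $2^k$ is a feature of positive characteristic.

Two questions remain. First, we do not know how to remove GRH from the second part of Theorem \ref{thm:typical}. Our argument would need $\ord_\ell(p)\geq\ell^{1-1/\tau+\delta}$ for almost all $\ell$ and some $\delta>0$, which goes beyond (A) as soon as $k\geq3$. Second, when all the moduli are equal to a fixed $m\geq3$, no coordinate can be conjugated separately. The exponential growth rate of $t_0$ then lies between $m/(m-1)$ and $m^{1/(m-1)}$ by \cite{GK26}, and our method does not narrow this gap.

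\begin{thebibliography}{99}

\bibitem{CFLWZ13}
Y.~M. Chee, T.~Feng, S.~Ling, H.~Wang, and L.~F. Zhang, ``Query-efficient locally decodable codes of subexponential length,'' {\em Computational Complexity}, vol.~22, 2013.

\bibitem{DGY11}
Z.~Dvir, P.~Gopalan, and S.~Yekhanin, ``Matching vector codes,'' {\em SIAM J. Comput.}, vol.~40, 2011.

\bibitem{DG16}
Z.~Dvir and S.~Gopi, ``2-server PIR with subpolynomial communication,'' {\em J. ACM}, vol.~63, 2016.

\bibitem{Efr12}
K.~Efremenko, ``3-query locally decodable codes of subexponential length,'' {\em SIAM J. Comput.}, vol.~41, 2012.

\bibitem{EM99}
P.~Erd\H{o}s and M.~R. Murty, ``On the order of $a$ (mod $p$),'' in {\em Number Theory (Ottawa, 1996)}, CRM Proc. Lecture Notes, vol.~19, Amer. Math. Soc., 1999.

\bibitem{GK26}
F.~Ghasemi and S.~Kopparty, ``Fourier sparsity of delta functions and matching vector PIRs,'' in {\em Proc. ITCS}, 2026.

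\bibitem{GKS25}
F.~Ghasemi, S.~Kopparty, and M.~Sudan, ``Improved PIR schemes using matching vectors and derivatives,'' in {\em Proc. STOC}, 2025.

\bibitem{Gro00}
V.~Grolmusz, ``Superpolynomial size set-systems with restricted intersections mod 6 and explicit Ramsey graphs,'' {\em Combinatorica}, vol.~20, 2000.

\bibitem{GR26}
A.~Gupte and S.~Ragavan, ``Exponentially fewer-server PIR from sparse $S$-decoding polynomials,'' preprint, 2026.

\bibitem{HB86}
D.~R. Heath-Brown, ``Artin's conjecture for primitive roots,'' {\em Quart. J. Math. Oxford}, vol.~37, 1986.

\bibitem{IS10}
T.~Itoh and Y.~Suzuki, ``Improved constructions for query-efficient locally decodable codes of subexponential length,'' {\em IEICE Trans. Inf. Syst.}, vol.~E93-D, 2010.

\bibitem{KY09}
K.~S. Kedlaya and S.~Yekhanin, ``Locally decodable codes from nice subsets of finite fields and prime factors of Mersenne numbers,'' {\em SIAM J. Comput.}, vol.~38, 2009.

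\bibitem{Yek08}
S.~Yekhanin, ``Towards 3-query locally decodable codes of subexponential length,'' {\em J. ACM}, vol.~55, 2008.

\end{thebibliography}

\end{document}
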